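\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\D}{\mathcal{D}}

\title{The Limits of Approximate Single-Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single item is for sale to $n$ bidders with interdependent values. Under the single-crossing condition it can be sold efficiently. Eden, Feldman, Fiat and Goldner proposed the relaxation of \emph{$c$-single-crossing}, under which a bidder's signal may affect a rival up to $c$ times as much as it affects her. It has remained open whether some randomized truthful mechanism approximates the optimal welfare within a factor that depends only on $c$.

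We show that none does, for any $c>1$. Every truthful mechanism loses a factor of $\Omega((c-1)\log\log n)$, even if it is only truthful in expectation, knows the prior, and has unbounded running time. Thus an arbitrarily small violation of single-crossing can destroy all but a vanishing fraction of the welfare.

We then study two other relaxations. For $d$-concave valuations we give a universally truthful $4\sqrt d$-approximation. This improves the known $O(d)$ bound and is optimal up to a constant factor. If the valuations are also $c$-single-crossing, we improve the known factor $c(d+1)$ to $2+c\ln(d+1)$. Finally, for the weaker, ordinal form of $c$-single-crossing, we show that the best possible factor is $\exp\big((1\pm o(1))\sqrt{2\ln c\ln n}\big)$.
\end{abstract}

\section{Introduction}

When every bidder knows her own value for an item, the second-price auction sells it efficiently. In many important sales, however, the relevant information is spread among the bidders. The model of \emph{interdependent values} of Milgrom and Weber \cite{MW} describes such sales. Bidder $i$ observes a private signal $s_i$, and her value is a publicly known function $v_i(s)$ of the whole profile $s=(s_1,\dots,s_n)$.

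\begin{example}\label{ex:tv}
Two networks compete for the right to broadcast a sports league. Only the first has surveyed the audience, and its estimate is $s_1$. The second earns more per viewer, but the first already owns the necessary equipment. The values are $v_1=2+2s_1$ and $v_2=3s_1$. Efficiency requires the first network to win when $s_1<2$ and to lose when $s_1>2$. No payments can induce it to reveal $s_1$ under this rule.
\end{example}

\noindent\textbf{Single-crossing.}
The classical theory excludes this example by assuming \emph{single-crossing}: a bidder's signal affects her own value at least as much as any other value. The efficient allocation can then be implemented in ex-post equilibrium \cite{Maskin,DM,RT}. Without any assumption, no truthful mechanism has a better guarantee than giving the item to a random bidder \cite{EFFG}.

To interpolate between these extremes, Eden, Feldman, Fiat and Goldner \cite{EFFG} defined \emph{$c$-single-crossing} by the condition
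\[
c\cdot\frac{\partial v_i}{\partial s_i}\ \ge\ \frac{\partial v_j}{\partial s_i}\qquad\text{for all } i,j.
\]
Example~\ref{ex:tv} satisfies it with $c=1.5$. They obtained a $c$-approximation to welfare for two bidders or two signals. In general, they obtained a deterministic factor $(n-1)c$ and a randomized factor $2c^{3/2}\sqrt n$. Feldman \cite{Feldman} recently improved the randomized factor to $O(c\log n)$. She also gave a factor that depends only on $c$ and the number of signals per bidder.

Each of these general guarantees deteriorates as the instance grows, whereas the lower bound for randomized mechanisms is only $c$ \cite{EFFG}. This leaves a basic question, stated as open in \cite{Feldman}:
\begin{quote}
\emph{Is there a randomized truthful mechanism whose approximation factor depends only on $c$?}
\end{quote}
A positive answer would mean that the classical efficiency theorem is robust to small violations of its hypothesis. We show that the answer is negative for every $c>1$.

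\medskip
\noindent\textbf{Concavity.}
A second line of work limits the complementarities among signals. Valuations are \emph{$d$-concave} \cite{EFFG} if raising other signals multiplies the effect of a given signal by at most $d$. The case $d=1$ is also called submodularity over signals (SOS), and admits constant factors without single-crossing \cite{EFFGK,AT,LSZ,Feldman}. For general $d$, Eden, Feldman, Fiat, Goldner and Karlin \cite{EFFGK} proved an upper bound of $O(d)$ and a lower bound of $\Omega(\sqrt d)$. For valuations that are both $d$-concave and $c$-single-crossing, \cite{EFFG} gives the factor $c(d+1)$.

\subsection{Our Results}

\paragraph{The approximation notion.}
A mechanism is an \emph{$\alpha$-approximation} if its expected welfare at every signal profile is at least $1/\alpha$ times the highest value at that profile. All our upper bounds are prior-free in this sense. Our main lower bound holds even for welfare averaged over a known, correlated prior.

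\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|}\hline
Setting & Earlier upper bound & Earlier lower bound & This paper\\\hline
$c$-single-crossing & $O(c\log n)$ \cite{Feldman} & $c$ \cite{EFFG} & $\Omega((c-1)\log\log n)$\\\hline
$d$-concave & $O(d)$ \cite{EFFGK} & $\Omega(\sqrt d)$ \cite{EFFGK} & at most $4\sqrt d$\\\hline
Both conditions & $c(d+1)$ \cite{EFFG}, or as above & & at most $2+c\ln(d+1)$\\\hline
Weak $c$-single-crossing & $n$ & $c$ \cite{EFFG} & $e^{(1\pm o(1))\sqrt{2\ln c\ln n}}$\\\hline
\end{tabular}
\caption{Welfare approximation by randomized truthful mechanisms. Asymptotics in $n$ are for fixed $c>1$. All lower bounds hold for truthfulness in expectation.}
\end{table}

\paragraph{The results.}
Our main result is in Section~\ref{sec:main}. For every $c>1$ there are $c$-single-crossing instances on which every truthful mechanism loses a factor of $\Omega((c-1)\log\log n)$ (Theorem~\ref{thm:main}). The theorem covers arbitrary allocation probabilities, including those that do not arise from a lottery over deterministic truthful mechanisms. By the revelation principle, it applies to every ex-post equilibrium of every randomized auction. We do not determine the exact rate of growth: it lies between $\log\log n$ and Feldman's $\log n$.

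The proof encodes a knockout tournament in the signals. The encoding has two properties that work against each other. The last match won by any bidder can be replayed by changing just two signals. Nevertheless, many disjoint groups of bidders each certify the champion's victories, and raising their signals cannot invalidate what they certify. The first property forces the item to go to a bidder who lost at once. The second allows the champion to have a high value although no single rival has much influence on it.

In Section~\ref{sec:concave} we turn to $d$-concavity, which removes the dependence on $n$. Mixing two sampling rates in the mechanism of \cite{EFFGK} gives a $4\sqrt d$-approximation (Theorem~\ref{thm:sqrt}), which matches their lower bound up to a constant. Combining sampling with a rule of Feldman gives the factor $2+c\ln(d+1)$ under $c$-single-crossing (Theorem~\ref{thm:logd}).

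Single-crossing is often stated ordinally: a bidder who is ahead of a rival stays ahead when her own signal rises (see, e.g., \cite{CFK}). In Section~\ref{sec:weak} we relax this by letting her fall behind by a factor of $c$. This much weaker assumption still permits an $n^{o(1)}$-approximation, and we determine the optimal factor up to lower-order terms in the exponent (Theorem~\ref{thm:weak}).

\section{Model and Preliminaries}

There are $n$ bidders. The signal of bidder $i$ lies in a finite totally ordered set $S_i$, whose least element is denoted by $0$. Profiles are compared coordinatewise. Each valuation $v_i:\prod_jS_j\to\mathbb R_{\ge0}$ is public and non-decreasing in every signal. We write $\opt(s)=\max_iv_i(s)$.

\subsection{Solution Concepts}

A mechanism consists of allocation probabilities $x_i(s)\ge0$, with $\sum_ix_i(s)\le1$, and expected payments $p_i(s)$. Its welfare at $s$ is $\sum_ix_i(s)v_i(s)$. It is \emph{truthful} (ex post, and in expectation over its coins) if for all $i$, $s$ and $b_i\in S_i$,
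\[
x_i(s)v_i(s)-p_i(s)\ \ge\ x_i(b_i,s_{-i})v_i(s)-p_i(b_i,s_{-i}).
\]
It is \emph{individually rational} if the left side is always non-negative. It is \emph{universally truthful} if it is a fixed distribution over deterministic truthful mechanisms. Our mechanisms are individually rational, and our lower bounds do not assume this.

\subsection{Monotone Allocations and Conflicts}

\begin{proposition}[\cite{RT}]
If each $x_i$ is non-decreasing in $s_i$, then there are payments that make the mechanism truthful and individually rational.
\end{proposition}

Our lower bounds use truthfulness only through the following lemma, a fractional form of the propagation conflicts of \cite{EFFG}.

\begin{lemma}\label{lem:conflict}
Let $\sigma$ be a profile and $F$ a set of bidders. For each $j\in F$, let $s^j$ differ from $\sigma$ only in coordinate $j$, and suppose that $v_j(s^j)<v_j(\sigma)$. Then every truthful mechanism satisfies $\sum_{j\in F}x_j(s^j)\le1$.
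\end{lemma}

\begin{proof}
Adding the incentive constraints of $j$ at $s^j$ and at $\sigma$ gives
\[
\big(v_j(\sigma)-v_j(s^j)\big)\big(x_j(\sigma)-x_j(s^j)\big)\ge0.
\]
Hence $\sum_{j\in F}x_j(s^j)\le\sum_{j\in F}x_j(\sigma)\le1$.
\end{proof}

\subsection{Approximate Single-Crossing and Concavity}

Let $\partial_jv_i(s)$ be the increase in $v_i$ when $s_j$ is raised to the next element of $S_j$.

\begin{definition}
Let $c,d\ge1$. The valuations are
\begin{itemize}
\item \emph{$c$-single-crossing} if $\partial_jv_i(s)\le c\,\partial_jv_j(s)$ for all $i,j,s$;
\item \emph{$d$-concave} if $\partial_jv_i(s')\le d\,\partial_jv_i(s)$ for all $i,j$ and all $s\le s'$ with $s_j=s'_j$.
\end{itemize}
\end{definition}

Summing the first condition along coordinate $j$ shows that a bidder of low value has little influence:
\begin{equation}\label{eq:influence}
v_i(s)-v_i(0,s_{-j})\le c\,v_j(s).
\end{equation}

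\section{Impossibility Result for Randomized Mechanisms with $c$-Single-Crossing}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $c>1$, let $L\ge1$ be an integer, and put $K=\lceil5cL^2\rceil$. For every $n\ge K^{16^L-1}$ there are $c$-single-crossing valuations for $n$ bidders and a distribution over profiles such that:
\begin{enumerate}
\item $\opt(s)\ge(c-1)L$ at every profile in the support;
\item every truthful mechanism has expected welfare at most $3$.
\end{enumerate}
In particular, for fixed $c>1$, no truthful mechanism guarantees a factor better than
\[
\left(\tfrac1{12}-o(1)\right)(c-1)\log_2\log_2n.
\]
\end{theorem}

We first give some intuition. Let the bidders play a knockout tournament in which each match has many participants. Give a bidder a higher signal the earlier she is knocked out. Suppose that a bidder raises her signal as though she had lost the last match that she won. The resulting profile does not reveal who won that match, so Lemma~\ref{lem:conflict} applies to all its participants. If the size of a match greatly exceeds the number of matches in its round, a truthful mechanism can rarely allocate to anyone who won a match.

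We would therefore like the champion to have a high value and the first-round losers to have low values. In this simple encoding that is impossible. Exchange the champion $i$ with a first-round opponent $j$. Lowering only $j$'s signal in the original profile takes us below the exchanged profile, where $i$ has a low value. By \eqref{eq:influence}, the value of $i$ could not have been high.

To get around this, we add bookkeeping to the signals. It ensures that turning the champion into a first-round loser lowers a signal in each of $L$ disjoint groups. It must also preserve the conflicts, so the raised signal of the old winner of a match cannot depend on who replaces her. Two ingredients are standard: additive secret sharing, and a negated checksum as in Berger's codes \cite{Berger}.

\subsection{Configurations and Signals}

Put $h=4L$. Consider a rooted tree of depth $h$ in which each node of depth $r<h$ has $D_r=K^{2^r}$ children. There are $K^{2^r-1}$ nodes of depth $r$. The leaves are the bidders, numbered $1,\dots,n$, where $n=K^{16^L-1}$. (For larger $n$, add bidders with value zero and a single signal.) We identify a node with the set of leaves below it.

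A \emph{tournament} selects one child of every internal node. The other children are \emph{eliminated}. The winner $\win(u)$ of a node $u$ is the leaf reached from $u$ by following selected children. The highest node won by a bidder is her \emph{last node}, and its depth is her \emph{rank}. The last nodes are exactly the root and the eliminated nodes. The bidder of rank $0$ is the \emph{champion}. A bidder \emph{beats} an eliminated node if she wins its parent.

Internal nodes of even depth are \emph{ledger nodes}, and those of odd depth are \emph{memory nodes}. A ledger node $u$ has sign $\varepsilon_u=+1$ if its depth is divisible by $4$, and $\varepsilon_u=-1$ otherwise. Put
\[
R=n+Kn^3,\qquad Q=(R+n+1)^n.
\]

\begin{definition}
A \emph{configuration} consists of a tournament and the following data.
\begin{enumerate}
\item For every ledger node $u$, a non-negative integer $z_u(b,b')$ for each ordered pair of distinct children of $u$. For every child $b$ we require
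\begin{equation}\label{eq:row}
\sum_{b'\ne b}z_u(b,b')=R+\varepsilon_u\win(b).
\end{equation}
Write $\row(b)=(z_u(b,b'))_{b'\ne b}$. Reading its entries as digits in base $R+n+1$, we also regard $\row(b)$ as an element of $\mathbb Z_Q$. This encoding is injective.
\item For every memory node $b$ and every eliminated child $y$ of $b$, a vector $w_y$ with one \emph{share} $w_y(y')\in\mathbb Z_Q$ for each sibling $y'$ of $y$. For the selected child $y^*$ of $b$ we require
\begin{equation}\label{eq:share}
\sum_{y\ne y^*}w_y(y^*)=\row(b).
\end{equation}
\end{enumerate}
\end{definition}

Every eliminated node $y$ has a non-negative integer \emph{label}. If its parent is a ledger node $u$, then $\lab(y)$ is the column sum $\sum_{b\ne y}z_u(b,y)$. If its parent is a memory node, then $\lab(y)$ is the vector $w_y$ read as an integer in base $Q$. The root has label $0$, and selected nodes have no label.

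The \emph{checksum} $\chi(i)$ of bidder $i$ is the sum of the labels of the nodes she beats. Her signal in configuration $C$ is the triple
\[
s_i(C)=\big(\text{rank of }i,\ \ -\chi(i),\ \ \text{label of the last node of }i\big).
\]
The common signal space is the finite set of all triples that occur in this way, ordered lexicographically. In an arbitrary profile, we still call the first entry of a signal its rank. The prior in Theorem~\ref{thm:main} is the distribution of $s(C)$ for a uniformly random configuration $C$.

The number of eliminated nodes at each depth does not depend on the tournament. Hence all the profiles $s(C)$ have the same sum of ranks.

\subsection{Propagation Conflicts}

We now define what it means to replay a match. Fix an internal node $u$ of depth $r$, and let $C$ be a configuration in which $u$ is a last node. For each child $y$ of $u$ we construct a configuration $C^y$ that selects $y$ at $u$. Since $u$ is a last node, this changes the winner of no node other than $u$.

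\medskip
\noindent\emph{If $u$ is a ledger node,} we change only the selection at $u$. The winner of $u$ appears in none of the constraints \eqref{eq:row} and \eqref{eq:share}, so $C^y$ is a configuration. We say that $C$ is \emph{replayable} at $u$.

\medskip
\noindent\emph{If $u$ is a memory node,} let $p$ be its parent and $a\ne u$ the selected child of $p$. For each child $y$ of $u$, obtain $\row^y$ from $\row(u)$ by changing the entry $z_p(u,a)$ so that the sum becomes $R+\varepsilon_p\win(y)$. We say that $C$ is \emph{replayable} at $u$ if all these rows are non-negative.

In that case, let $y^*$ be the selected child of $u$. There is a unique vector $w_{y^*}$ that completes the shares of $C$ so that
\begin{equation}\label{eq:complete}
\sum_{y'\ne y}w_{y'}(y)=\row^y\qquad\text{for every child $y$ of $u$.}
\end{equation}
Indeed, the equation for $y^*$ is \eqref{eq:share}, and the equation for any other $y$ determines $w_{y^*}(y)$. The configuration $C^y$ selects $y$, replaces $\row(u)$ by $\row^y$, and keeps the vectors $w_{y'}$ for $y'\ne y$.

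Starting from $C^y$ gives the same list of rows and, by uniqueness in \eqref{eq:complete}, the same completed shares. So for both kinds of nodes $(C^y)^{y'}=C^{y'}$. The configurations replayable at $u$ are therefore partitioned into \emph{classes} $\{C^y\}_y$ of size $D_r$.

\begin{lemma}\label{lem:class}
For each class $\{C^y\}_y$ there is a profile $\sigma$ such that every $s(C^y)$ differs from $\sigma$ only in the signal of $\win(y)$, whose rank is larger by one in $\sigma$.
\end{lemma}

\begin{proof}
Within the class, each node has the same label whenever it has a label at all. For vectors of shares this holds by construction. For column sums, the only entry that can change is $z_p(u,a)$. It lies in the column of the selected node $a$, which has no label.

Consider a bidder who does not win a child of $u$. Throughout the class she has the same last node and beats the same nodes, so she has the same signal. Give her this signal in $\sigma$.

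Now consider $\win(y)$ for a child $y$ of $u$. In every $C^{y'}$ with $y'\ne y$, her last node is $y$ and she beats the same nodes. Give her this common signal, of rank $r+1$, in $\sigma$. In $C^y$ her rank is $r$.
\end{proof}

\begin{lemma}\label{lem:boundary}
For each internal node $u$, the probability that $u$ is a last node of $C$ but $C$ is not replayable at $u$ is at most $1/(Kn)$.
\end{lemma}

\begin{proof}
This can happen only if $u$ is a memory node and $z_p(u,a)<n$. Condition on the tournament. The number of ways to choose the shares does not depend on the rows. Hence $\row(u)$ is uniform among the non-negative integer vectors of a given length $\ell$ and a given sum $m$, where $2\le\ell\le n$ and $m\ge R-n$. The most likely value of a given entry is $0$, which has probability
\[
\frac{\ell-1}{m+\ell-1}\le\frac n{R-n}.
\]
So the entry is less than $n$ with probability at most $n^2/(R-n)=1/(Kn)$.
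\end{proof}

\subsection{The Key Lemma}

We next show that some sets of signals cannot be raised by passing to another configuration. Let
\[
\D=\{t:\ t\le s(C)\text{ for some configuration }C\}.
\]
Primes will indicate quantities in a second configuration $C'$.

Let $y$ be a node other than the root. The last nodes of the bidders in $y\setminus\{\win(y)\}$ are the eliminated nodes strictly below $y$, so their ranks have a fixed sum. The rank of $\win(y)$ is at most the depth of $y$, with equality exactly when $y$ is eliminated. Thus the ranks in $y$ sum to at most a constant $T_y$, with equality exactly when $y$ is eliminated.

Call $y$ \emph{settled} at a profile $t$ if the ranks of $t$ in $y$ sum to $T_y$. We have shown:
\begin{equation}\label{eq:settled}
\begin{gathered}
\text{if $y$ is settled at $t\le s(C')$, then $y$ is eliminated in $C'$,}\\
\text{and $t$ and $s(C')$ have the same ranks in $y$.}
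\end{gathered}
\end{equation}
The checksums extend this from ranks to labels.

\begin{lemma}\label{lem:subtree}
Suppose that $y$ is eliminated in $C$ and that $s_j(C')\ge s_j(C)$ for all $j\in y$. Then $y$ is eliminated in $C'$ and $\lab'(y)\ge\lab(y)$. Moreover, the two configurations have the same ranks and checksums in $y$, the same selections at and below $y$, and the same labels strictly below $y$.
\end{lemma}

\begin{proof}
The ranks in $y$ sum to $T_y$ in $C$ and to at most $T_y$ in $C'$. So they agree, and $y$ is eliminated in $C'$. The winner of a node is its unique bidder whose rank is at most its depth. Hence the selections at and below $y$ agree.

We claim the following for each $j\in y$: her checksum is unchanged, the labels of the nodes she beats are unchanged, and the label of her last node does not decrease. We use induction in order of decreasing rank.

Every node that $j$ beats is the last node of a bidder in $y$ of larger rank. By induction its label does not decrease, so $\chi'(j)\ge\chi(j)$. On the other hand, $s_j(C')\ge s_j(C)$ and the ranks are equal, so $\chi'(j)\le\chi(j)$. The two sums therefore agree term by term. Comparing the third entries of the two signals completes the induction.

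Every eliminated node strictly below $y$ is beaten by a bidder in $y$, and $y$ is the last node of $\win(y)$. The lemma follows.
\end{proof}

The label of $y$ itself may still increase. We rule this out by using two ledger nodes of opposite signs.

\begin{definition}
Let $C$ be a configuration, let $\ell\in\{0,\dots,L-1\}$, and let $u_0$ be a node of depth $4\ell$. Let $u_1,u_2,u_3$ be the next three nodes on the selected path from $u_0$, and let $i=\win(u_0)$. The pair $(C,u_0)$ is a \emph{certificate for $i$ at stage $\ell$}. Its \emph{witnesses} are the bidders in
\[
(u_0\setminus u_1)\cup(u_2\setminus u_3).
\]
It \emph{holds} at $t\in\D$ if $t_j\ge s_j(C)$ for every witness $j$ and every sibling of $u_2$ is settled at $t$.
\end{definition}

\begin{lemma}[Key Lemma]\label{lem:key}
Suppose that a certificate $(C,u_0)$ for $i$ holds at $t\le s(C')$. Then $i$ has rank less than $h$ in $C'$, and $s_j(C)=t_j=s_j(C')$ for every witness $j$.
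\end{lemma}

\begin{proof}
Lemma~\ref{lem:subtree} applies to every sibling of $u_1$ or $u_3$, and \eqref{eq:settled} applies to every sibling of $u_2$. All these siblings are eliminated in $C'$. So $u_1,u_2,u_3$ are selected in $C'$ and have a common winner $i'$.

Let $b$ be a sibling of $u_1$. It is a memory node, and by Lemma~\ref{lem:subtree} it has the same selected child and the same shares in both configurations. By \eqref{eq:share}, $\row'(b)=\row(b)$.

Add up the columns of $z_{u_0}$ other than column $u_1$, and use \eqref{eq:row} for row $u_1$. This gives
\[
\sum_{b\ne u_1}\lab(b)=R+\varepsilon_{u_0}\win(u_1)+\sum_{\substack{b,b'\ne u_1\\ b\ne b'}}z_{u_0}(b,b').
\]
The last sum is the same in $C$ and $C'$. The same reasoning applies to the ledger node $u_2$, which has the opposite sign. Therefore
\[
\sum_{b\text{ sibling of }u_1}\big(\lab'(b)-\lab(b)\big)=i'-i,
\qquad
\sum_{b\text{ sibling of }u_3}\big(\lab'(b)-\lab(b)\big)=i-i'.
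\]
All summands are non-negative by Lemma~\ref{lem:subtree}. Hence they all vanish and $i'=i$.

Bidder $i$ thus wins the internal node $u_3$ in $C'$, so her rank is less than $h$. Together with Lemma~\ref{lem:subtree}, the equality of the labels shows that every witness has the same signal in $C$ and $C'$. Her signal in $t$ lies between the two.
\end{proof}

\subsection{The Valuations}

For $t\in\D$ and a bidder $i$, define three quantities:
\begin{itemize}
\item $a_i(t)$ is the number of stages at which some certificate for $i$ holds at $t$;
\item $e_i(t)$ is $1$ if $i$ belongs to a node settled at $t$, and $0$ otherwise;
\item $f_i(t)$ is $1$ if $i$ is a witness of some certificate that holds at $t$, and $0$ otherwise.
\end{itemize}
Put $B=(c-1)L+2$ and $H=cB/(c-1)$, and let
\[
v_i(t)=\begin{cases}(c-1)\,a_i(t)+e_i(t)+f_i(t)&\text{if }t\in\D,\\ H&\text{if }t\notin\D.\end{cases}
\]
On $\D$, all values lie in $[0,B]$, and $B<H$.

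\begin{lemma}\label{lem:sc}
These valuations are non-decreasing and $c$-single-crossing.
\end{lemma}

\begin{proof}
Let $t'$ be obtained from $t$ by raising the signal of $j$ by one step, and write $\Delta$ for the resulting change in any quantity. If $t\notin\D$, then $t'\notin\D$ and nothing changes. If $t\in\D$ and $t'\notin\D$, then every $\Delta v_i$ lies in $[H-B,H]$, and $H=c(H-B)$. It remains to treat the case $t\le t'\le s(C')$.

(Monotonicity.) By \eqref{eq:settled}, a node settled at $t$ is settled at $t'$. So a certificate that holds at $t$ holds at $t'$, and no $a_i$, $e_i$ or $f_i$ decreases.

(Single-crossing.) We make three observations.
\begin{enumerate}
\item[(i)] \emph{For every $i$ we have $\Delta a_i\le1$.} A certificate for $i$ at stage $\ell$ reads only signals in $u_0\setminus u_3$, where $u_0$ and $u_3$ are the ancestors of $i$ at depths $4\ell$ and $4\ell+3$. These sets are disjoint for different stages.
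\item[(ii)] \emph{If some node becomes settled, then $\Delta e_j=1$.} The node contains $j$, so $e_j(t')=1$. The rank of $j$ has increased, so \eqref{eq:settled} shows that $e_j(t)=0$.
\item[(iii)] \emph{If $f_j(t')=1$, then $\Delta f_j=1$.} Since $t_j<s_j(C')$, the Key Lemma shows that $f_j(t)=0$.
\end{enumerate}

Let $\delta=\Delta e_j+\Delta f_j$. A certificate can begin to hold only if $j$ is one of its witnesses or some node becomes settled. So if any value changes, then $\delta\ge1$ by (ii) and (iii). Assume that this is the case.

We claim that $\Delta e_i+\Delta f_i\le\delta$ for every $i$. This is clear unless $\Delta e_i=\Delta f_i=1$. In that case $\Delta e_j=1$ by (ii). Also, $i$ is a witness of a certificate $(C,u_0)$ that holds at $t'$. Let $y$ be the sibling of $u_1$ or $u_3$ that contains $i$. By the Key Lemma, $t'$ agrees with $s(C)$ on $y$, so $y$ is settled at $t'$. It is not settled at $t$, because $e_i(t)=0$. Hence $j\in y$, so $j$ is a witness of the same certificate. By (iii), $\delta=2$, which proves the claim.

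Combining the claim with (i) gives
\[
\Delta v_i\le(c-1)+\delta\le c\,\delta\le c\,\Delta v_j.\qedhere
\]
\end{proof}

\subsection{Bounding the Welfare}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The valuations are $c$-single-crossing by Lemma~\ref{lem:sc}. At $s(C)$, the champion has a certificate that holds at each of the $L$ stages. So $\opt(s(C))\ge(c-1)L$.

Fix a truthful mechanism, and let $X(C)$ be the probability that at $s(C)$ it allocates to a bidder of rank less than $h$. By the Key Lemma, a bidder $i$ of rank $h$ has $a_i(s(C))=0$. The welfare at $s(C)$ is therefore at most
\[
2+(c-1)L\cdot X(C).
\]

Write $X=\sum_uX_u$, summing over internal nodes, where $X_u(C)=x_{\win(u)}(s(C))$ if $u$ is a last node of $C$, and $X_u(C)=0$ otherwise. Fix $u$ of depth $r$ and a class of configurations replayable at $u$. The profile $\sigma$ of Lemma~\ref{lem:class} has a larger sum of ranks than any $s(C)$. So $\sigma\notin\D$, and every value at $\sigma$ is $H>B$. By Lemma~\ref{lem:conflict}, $X_u$ sums to at most $1$ over the $D_r$ members of the class. With Lemma~\ref{lem:boundary}, this gives
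\[
\E[X_u]\le\frac1{D_r}+\frac1{Kn}.
\]
There are $D_r/K$ nodes of depth $r$, and fewer than $n$ internal nodes in total. Hence
\[
\E[X]\le\frac{h+1}K\le\frac{5L}K,
\]
and the expected welfare is at most $2+5(c-1)L^2/K\le3$.

Finally, for fixed $c$, the largest admissible $L$ is $(\frac14-o(1))\log_2\log_2n$.
\end{proof}

\paragraph{Remark.}
The theorem does not depend on discreteness or on ties. Number the signals $0,1,2,\dots$. Adding $\eta\sum_js_j$ to every valuation preserves $c$-single-crossing, makes the valuations strictly increasing, and changes the bound arbitrarily little for small $\eta>0$. Multilinear interpolation then gives continuous $c$-single-crossing valuations on a product of intervals, and a truthful mechanism for them is truthful on the grid.

\section{Random Mechanisms for $d$-Concave Valuations}\label{sec:concave}

Strictly increasing valuations on a finite grid are $d$-concave for some finite $d$. By the remark above, a guarantee for $d$-concave valuations that is independent of $n$ must grow with $d$, even for fixed $c>1$. We show that it can grow much more slowly than was known.

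We use the sampling mechanism of \cite{EFFGK} with an adjustable rate. Let $s^A$ be the profile that agrees with $s$ on the set $A$ and is $0$ elsewhere. All ties are broken by index.

\medskip
\noindent\textbf{Sample$(p)$:}
\begin{itemize}
\item Make each bidder eligible independently with probability $p$. Let $A$ be the set of ineligible bidders.
\item Allocate to the eligible bidder $i$, if there is one, with the highest proxy value $v_i(s^{A\cup\{i\}})$.
\end{itemize}

Raising an eligible bidder's signal cannot lower her proxy and leaves all other proxies unchanged. So Sample$(p)$ is universally truthful. Its welfare is at least the proxy of every eligible bidder.

Fix a profile $s$. Let $F_i(q)=\E[v_i(s^{A\cup\{i\}})]$, where $A$ contains each bidder independently with probability $q$.

\begin{lemma}\label{lem:sample}
If $p\ge0$ and $0<r\le1-p$, then $v_i(s)\le F_i(1-p)+\frac{dp}{r}F_i(r)$.
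\end{lemma}

\begin{proof}
The function $F_i$ is a polynomial, with
\[
F_i'(q)=\sum_{j\ne i}\E\Big[v_i\big(s^{A\cup\{i,j\}}\big)-v_i\big(s^{(A\setminus\{j\})\cup\{i\}}\big)\Big].
\]
For $q\le q'$, couple the two random sets so that one contains the other. Summing $d$-concavity along coordinate $j$ then gives $F_i'(q')\le d\,F_i'(q)$. Averaging over $q\in[0,r]$ shows that $F_i'(q')\le d\,F_i(r)/r$ for every $q'\ge r$. Integrate over $q'\in[1-p,1]$ and use $F_i(1)=v_i(s)$.
\end{proof}

\subsection{A $4\sqrt d$-Approximation without Single-Crossing}

The idea is that the bad cases for two sampling rates exclude each other. If omitting a few signals destroys most of a value, then $d$-concavity forces half of the signals to provide a substantial part of it.

\begin{theorem}\label{thm:sqrt}
For $d$-concave valuations, running Sample$(1/2)$ or Sample$(1/(2\sqrt d))$ with equal probability is a universally truthful, prior-free $4\sqrt d$-approximation.
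\end{theorem}

\begin{proof}
Let $i$ have the highest value at $s$. For every $p$, the welfare of Sample$(p)$ is at least $pF_i(1-p)$. Lemma~\ref{lem:sample} with $p=1/(2\sqrt d)$ and $r=1/2$ gives
\[
\opt(s)\le F_i(1-p)+\sqrt d\,F_i(1/2)=2\sqrt d\,\Big(pF_i(1-p)+\tfrac12F_i(1/2)\Big).
\]
The expression in parentheses is at most twice the welfare of the mechanism.
\end{proof}

For completeness, here is a form of the matching lower bound of \cite{EFFGK}. For $d>1$, take $n=\lceil\sqrt d\rceil$, binary signals, and
\[
v_i(s)=\sum_js_j+(d-1)\prod_{j\ne i}s_j.
\]
Every increment is $1$ or $d$, so the valuations are $d$-concave. By Lemma~\ref{lem:conflict}, some bidder wins with probability at most $1/n$ when she alone has signal $0$. At that profile the optimum is at least $d$, and the welfare is at most $n-1+(d-1)/n\le2\sqrt d$.

\subsection{A Logarithmic Approximation with $c$-Single-Crossing}

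The following rule and its analysis are due to Feldman \cite{Feldman}, who telescopes over all sample sizes to obtain $O(c\log n)$. We use $d$-concavity to stop the telescoping at density $1/(d+1)$.

\medskip
\noindent\textbf{Gap$(q)$:}
\begin{itemize}
\item Put each bidder in a set $Z$ independently with probability $q$.
\item Allocate to the bidder $j\in Z$, if there is one, with the lowest score $\max_{i\in Z\setminus\{j\}}v_i(0,s_{-j})$. An empty maximum is $0$.
\end{itemize}

\begin{theorem}\label{thm:logd}
For $d$-concave, $c$-single-crossing valuations there is a universally truthful, prior-free $(2+c\ln(d+1))$-approximation.
\end{theorem}

\begin{proof}
Let $p=1/(d+1)$ and $\alpha=2+c\ln(d+1)$. With probability $2/\alpha$, run Sample$(p)$. Distribute the remaining probability over the rules Gap$(q)$, for $q\in[p,1]$, with density $c/(\alpha q)$.

(Monotonicity.) In Gap$(q)$, raising a bidder's signal leaves her score unchanged and lowers no other score. So a winner remains the winner.

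(Approximation.) Let $g(Z)$ be the difference between the two highest values in $Z$ at $s$, counting missing values as $0$. Let $i$ have the highest value in $Z$. Her score is at most the second highest value. So if $j\ne i$ wins, then $v_i(0,s_{-j})\le v_i(s)-g(Z)$, and \eqref{eq:influence} gives $v_j(s)\ge g(Z)/c$. The same welfare bound holds if $i$ wins.

Let $m(q)=\E[\max_{i\in Z}v_i(s)]$. Only the removal of a unique maximizer lowers the maximum, so $m'(q)=\E[g(Z)]/q$. The rules Gap$(q)$ therefore contribute welfare at least
\[
\int_p^1\frac c{\alpha q}\cdot\frac{\E[g(Z)]}c\,\mathrm dq=\frac{\opt(s)-m(p)}\alpha.
\]

Now order the bidders by decreasing value at $s$. In Sample$(p)$, condition on $i$ being the first eligible bidder. The earlier bidders are ineligible, and the later ones are unaffected by the conditioning. So the expected proxy of $i$ is at least $F_i(1-p)$. By Lemma~\ref{lem:sample} with $r=1-p$, this is at least $v_i(s)/2$. Hence Sample$(p)$ has welfare at least $m(p)/2$, and it contributes at least $m(p)/\alpha$. The two contributions add up to $\opt(s)/\alpha$.
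\end{proof}

\section{A Tight Bound for Weak $c$-Single-Crossing}\label{sec:weak}

\begin{definition}
The valuations are \emph{weakly $c$-single-crossing} if $v_i(s)\ge v_j(s)$ implies $c\,v_i(s_i',s_{-i})\ge v_j(s_i',s_{-i})$ for all $s_i'\ge s_i$.
\end{definition}

This property follows from $c$-single-crossing \cite[Corollary 1]{EFFG}, and it is all that the two-bidder mechanism of \cite{EFFG} needs. It does not imply the influence bound \eqref{eq:influence}.

\begin{theorem}\label{thm:weak}
Let $c>1$ and $n\ge2$. Weakly $c$-single-crossing valuations admit a truthful, prior-free mechanism with approximation factor $2\ln(n+1)\cdot e^{\sqrt{2\ln c\ln n}}$. For fixed $c$, no truthful mechanism guarantees a factor better than $e^{(1-o(1))\sqrt{2\ln c\ln n}}$.
\end{theorem}

\subsection{The Mechanism}

Say that $i$ \emph{dominates} $j$ at $s$ if $v_i(t_i,s_{-i})>c\,v_j(t_i,s_{-i})$ for some $t_i\le s_i$. Let $m_i(s)$ be the number of bidders that $i$ does not dominate, including herself. Set
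\[
x_i(s)=\frac1{2\ln(n+1)\cdot m_i(s)}.
\]

\begin{proof}[Proof of the upper bound]
(Monotonicity.) The number $m_i$ is non-increasing in $s_i$.

(Feasibility.) Suppose that $i$ and $j$ dominate each other, by way of $t_i$ and $t_j$. Without loss of generality, $v_j\ge v_i$ at $(t_i,t_j,s_{-ij})$. Raising $t_j$ to $s_j$ gives $c\,v_j\ge v_i$ at $(t_i,s_{-i})$, a contradiction.

So among any $r$ bidders, the numbers $m_i$ sum to at least $r+\binom r2$. The $r$-th smallest of them is therefore at least $(r+1)/2$. Hence $\sum_i1/m_i\le\sum_{r=1}^n2/(r+1)\le2\ln(n+1)$.

(Approximation.) Assume $\opt(s)>0$, and scale so that $\opt(s)=1$. Let $N_k$ be the number of bidders of value at least $c^{-k}$. Each of them has $m_i\le N_{k+1}$. The welfare $W$ thus satisfies
\[
2\ln(n+1)\cdot W\ge c^{-k}N_k/N_{k+1}\qquad\text{for every }k\ge0.
\]
The geometric mean of the right side over $k=0,\dots,L-1$ is at least $c^{-(L-1)/2}n^{-1/L}$. For $L=\lceil\sqrt{2\ln n/\ln c}\,\rceil$, this is at least $e^{-\sqrt{2\ln c\ln n}}$.
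\end{proof}

\subsection{The Lower Bound}

We arrange the bidders in levels of geometrically decreasing value. As in Section~\ref{sec:main}, we must prevent direct exchanges between distant levels. Here the standard mod-$2$ homology cover of a graph suffices.

\begin{proof}[Proof of the lower bound]
For an integer $L\ge1$, put $n_0=1$ and $n_{k+1}=\lceil c^{L-k}\rceil n_k$ for $k<L$. Take the largest $L$ with $\sum_kn_k\le n$, and increase $n_L$ until the sum is $n$. Then $L=(1+o(1))\sqrt{2\ln n/\ln c}$.

(Signals.) An \emph{arrangement} is a vector in $\{0,\dots,L\}^n$ with exactly $n_k$ bidders at each level $k$. Form a bipartite graph by joining each arrangement to every vector obtained from it by moving one bidder from a level $k<L$ to level $k+1$. That bidder \emph{owns} the edge. The new vector has $n_{k+1}+1$ incident edges, all with different owners.

Fix an arrangement $\lambda^0$. A \emph{state} is a pair $(\lambda,E)$, where $\lambda$ is a vertex and $E$ is a set of edges whose odd-degree vertices form the set $\{\lambda^0\}\triangle\{\lambda\}$. Moving from $\lambda$ along an edge $e$, and replacing $E$ by $E\triangle\{e\}$, gives another state. The signal of $i$ is $(\lambda_i,E_i)$, where $E_i$ consists of the edges of $E$ that she owns. Signals are ordered by level, and arbitrarily within a level. A move changes only the signal of the owner of the edge. Call a profile \emph{hard} if it comes from a state whose vertex is an arrangement.

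Call $j$ \emph{exceptional} at a profile $t$ if $t$ is obtained from a hard profile by changing only her signal and lowering her level by at least two. We claim that at most one bidder is exceptional at $t$.

Suppose that $j\ne j'$ both are, by way of states $(\lambda,E)$ and $(\lambda',E')$. The level counts of $t$ determine the two levels involved. So $\lambda'$ is obtained from $\lambda$ by exchanging $j$ and $j'$, whose levels differ by at least two. All edges of $E\triangle E'$ are owned by $j$ or $j'$. Its odd-degree vertices are $\lambda$ and $\lambda'$, so it contains a path between them. The first two edges of this path raise one of the two bidders and lower the other. This requires their levels in $\lambda$ to be adjacent, a contradiction.

(Valuations.) Let $k_i$ be the level of $i$ in $t$, and put
\[
\rho_i(t)=\begin{cases}c^{-k_i}&\text{if $t$ is hard,}\\ 1/c&\text{if $i$ is exceptional at $t$,}\\ c^{-k_i/(L+1)}&\text{otherwise.}\end{cases}
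\]
The level counts show that the first two cases are disjoint. Following a scaling device of Loiseau, Mauras and Xu \cite{LMX}, let $v_i(t)=\rho_i(t)\,c^{(L+1)|t|}$, where $|t|$ is the sum of the positions of the signals in their orders. Since $c^{-L}\le\rho_i\le1$, these valuations are strictly increasing.

To verify weak $c$-single-crossing, suppose that $c\rho_i(s)<\rho_j(s)$, and let $t$ be obtained from $s$ by lowering the signal of $i$. We must show that $\rho_i(t)<\rho_j(t)$. The profile $s$ is hard, since elsewhere every $\rho_i$ lies in $[1/c,1]$. So the level of $i$ in $s$ exceeds that of $j$ by at least two.

If the level of $i$ drops by at least two, then she is exceptional at $t$ and has the strictly lowest value. Otherwise, the level counts show that nobody is exceptional at $t$, and the level of $i$ still exceeds that of $j$. In both cases $\rho_i(t)<\rho_j(t)$.

(Welfare.) Fix $k<L$, and consider all pairs consisting of a hard profile and a bidder at level $k$ in it. Group the pairs by the state reached when that bidder moves to level $k+1$. Each group has $n_{k+1}+1$ members, and Lemma~\ref{lem:conflict} applies to it. Averaged over hard profiles, a truthful mechanism therefore allocates to level $k$ with probability at most $n_k/n_{k+1}\le c^{k-L}$. The average ratio of its welfare to the optimum is at most
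\[
\sum_{k<L}c^{-k}c^{k-L}+c^{-L}=(L+1)c^{-L}=e^{-(1-o(1))\sqrt{2\ln c\ln n}}.\qedhere
\]
\end{proof}

\end{document}
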